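\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\add}{{\rm add}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Wild algebras with finitely many stable complexes}
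\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quiver is wild if and only if its derived category carries a stability condition whose phases are dense in an arc. We show that this fails for algebras of global dimension two. The Auslander algebra of $k[x]/(x^n)$ is derived wild for $n\geq3$, yet every stability condition on its derived category has at most $n(n+1)/2$ stable objects up to shift, and each of them is exceptional or spherical. The algebra is silting-discrete and its space of stability conditions is contractible.
\end{abstract}
\maketitle

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$, and let $\Db(A)$ be the bounded derived category of finite-dimensional $A$-modules. We call a complex $E\in\Db(A)$ a \emph{brick} if
$$\Hom(E,E)=k\quad\text{and}\quad\Ext^i(E,E)=0\text{ for }i<0.$$
It is \emph{exceptional} if $\Ext^*(E,E)=k$ and \emph{spherical} if $\Ext^*(E,E)\simeq k\oplus k[-2]$. Every object that is stable for a stability condition in the sense of Bridgeland \cite{Br} is a brick.

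For the path algebra of a connected acyclic quiver, stable objects detect the representation type. This is a theorem of Dimitrov, Haiden, Katzarkov, and Kontsevich \cite{DHKK}, who study the phases of the semistable objects as a subset of the circle. This set is always finite for a Dynkin quiver and has at most two limit points for a Euclidean quiver. For a wild quiver it is dense in an arc for a suitable stability condition. The dense arcs come from \emph{Kronecker pairs}, i.e.\ exceptional pairs $(E,F)$ with $\Ext^{\leq0}(E,F)=0$ and $\dim\Ext^1(E,F)\geq3$.

Nothing of this kind can hold for all algebras. Over a local algebra, however wild, the only stable objects are the shifts of the simple module. But a local algebra other than $k$ has infinite global dimension, so its derived category is not a smooth and proper one. This leaves the following question.

\smallskip
\emph{If $A$ is derived wild and of finite global dimension, does $\Db(A)$ carry a stability condition with phases dense in an arc, or at least one with infinitely many stable objects up to shift?}
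\smallskip

The finiteness condition behind the question is \emph{silting-discreteness}, see \cite{AMY,AM,PSZ}. In finite global dimension it is known for derived-discrete algebras \cite{BPP}, and it has been studied for gentle and skew-gentle algebras in \cite{CJSW}. None of these algebras is derived wild, and we know of no earlier derived wild example of finite global dimension.

\medskip

We answer the question in the negative. For $n\geq2$ consider the Auslander algebra
$$\Lambda_n:=\End_{k[x]}\Big(\bigoplus_{i=1}^nk[x]/(x^i)\Big),$$
which has global dimension two. Its $\tau$-tilting modules were classified by Iyama and Zhang \cite{IZ}, and its exceptional and spherical modules were studied by Hille and Ploog \cite{HP}. Those results concern the standard heart of $\Db(\Lambda_n)$. Our main result, proved in Section \ref{sect:main}, concerns all hearts.

\begin{thm}\label{thm:main}
Let $n\geq2$.

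i) The algebra $\Lambda_n$ is silting-discrete. Every bounded t-structure on $\Db(\Lambda_n)$ has a heart of finite length, and $\Stab(\Db(\Lambda_n))$ is contractible.

ii) Every brick in $\Db(\Lambda_n)$ is exceptional or spherical.

iii) Every stability condition on $\Db(\Lambda_n)$ has at most $n(n+1)/2$ stable objects up to shift. This bound is attained.
\end{thm}

The bound is the number of indecomposable representations of a quiver of type $A_n$. The indecomposable complexes over $\Lambda_n$ behave very differently.

\begin{cor}\label{cor:wild}
The algebra $\Lambda_n$ is derived wild for $n\geq3$ and wild for $n\geq6$. Nevertheless, every stability condition on $\Db(\Lambda_n)$ has only finitely many phases modulo $\ZZ$, and $\Db(\Lambda_n)$ contains no Kronecker pair.
\end{cor}

Three is the smallest possible number of simple modules for such an example (see Remark \ref{rem:two}).

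The proof reduces everything to rigid objects. First, the simple objects of a heart of finite length are rigid, by the trace argument of Lenzing and Igusa \cite{Le,Ig}. Next, a rigid brick is exceptional or spherical. This is modelled on the study of rigid sheaves on del Pezzo surfaces by restriction to an anticanonical curve, as in the work of Kuleshov and Orlov \cite{KO}. Finally, the Euler form of $\Lambda_n$ is positive definite, so such objects have only finitely many classes.

The argument also applies to the Koszul dual of $\Lambda_n$, whose modules are the perverse sheaves on $\PP^{n-1}$ (see Corollary \ref{cor:dual}). We do not obtain a classification of the silting-discrete algebras of finite global dimension.

\medskip

The paper is organized as follows. Section \ref{sect:general} applies to any algebra of finite global dimension. It contains the rigidity statement (Lemma \ref{lem:rigid}) and a numerical criterion for finiteness (Proposition \ref{prop:crit}). In Section \ref{sect:boundary} we construct the substitute for the anticanonical curve and determine the self-extensions of a rigid brick. Section \ref{sect:main} proves the two statements above, and Section \ref{sect:dual} treats the Koszul dual.

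\section{General remarks on t-structures}\label{sect:general}

In this section $A$ is a basic algebra of finite global dimension with $n$ simple modules. The Grothendieck group $K(A)$ of $\Db(A)$ is free of rank $n$. It carries the unimodular Euler form
$$\chi(E,F)=\sum(-1)^i\dim\Ext^i(E,F).$$
A \emph{heart} always means the heart of a bounded t-structure on $\Db(A)$. An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$.

\subsection{}
An object $T\in\Db(A)$ is \emph{silting} if it generates $\Db(A)$ as a thick subcategory and $\Ext^i(T,T)=0$ for $i>0$. We always take $T=\bigoplus T_i$ with pairwise non-isomorphic indecomposable summands. Then
$$\ka_T:=\{E\mid\Ext^i(T,E)=0\text{ for }i\ne0\}$$
is a heart, and $\Hom(T,-)$ identifies it with the category of finite-dimensional modules over $\End(T)$. By a theorem of Koenig and Yang, every heart of finite length is of this form \cite[Thm.\ 6.1]{KY}.

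The classes of the simple objects $S_j$ of $\ka_T$ form a basis of $K(A)$, so there are $n$ of them. With the natural numbering one has
\begin{equation}\label{eqn:dual}
\chi(T_i,S_j)=\delta_{ij}.
\end{equation}

A silting object $U$ is \emph{two-term with respect to $T$} if it is the cone of a morphism in $\add(T)$. The algebra $A$ is \emph{silting-discrete} if for all silting $T$ and all $m\geq0$ only finitely many silting objects $U$ satisfy
$$\Ext^{>0}(T,U)=0=\Ext^{>m}(U,T).$$
We use the following two results, see \cite[Thm.\ 2.4]{AM} and \cite{PSZ}.

\begin{prop}\label{prop:AM}{\bf (Aihara--Mizuno)}
If for every silting object $T$ only finitely many silting objects are two-term with respect to $T$, then $A$ is silting-discrete.\qed
\end{prop}

\begin{prop}\label{prop:PSZ}{\bf (Pauksztello--Saor\'in--Zvonareva)}
If $A$ is silting-discrete, then every heart in $\Db(A)$ is of finite length and $\Stab(\Db(A))$ is contractible.\qed
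\end{prop}

\subsection{}
The no loop theorem \cite{Le,Ig} says that the simple $A$-modules are rigid. Its proof rests on a derived invariant, so it applies to other hearts as well.

\begin{lem}\label{lem:rigid}
Every simple object of a heart of finite length is a rigid brick.
\end{lem}

\begin{proof}
Only rigidity needs an argument. Write the heart as $\ka_T$ and let $\Gamma:=\End(T)$. By \cite{Le}, every nilpotent element of $A$ is a sum of commutators. Hence
$${\rm HH}_0(A)=A/[A,A]$$
has dimension $n$.

The dg algebra $\RHom(T,T)$ is derived equivalent to $A$. As $T$ is silting, it is quasi-isomorphic to its truncation $G$, which is concentrated in non-positive degrees. The Hochschild complex of $G$ is then concentrated in non-positive degrees too, and its cohomology in degree zero is
$$G^0/(dG^{-1}+[G^0,G^0])=\Gamma/[\Gamma,\Gamma].$$
Hochschild homology is invariant under derived equivalences of dg algebras \cite{Ke2}. Therefore $\Gamma/[\Gamma,\Gamma]$ has dimension $n$.

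Suppose $\Ext^1(S_j,S_j)\ne0$. Then $S_j$ has a non-split self-extension $M$ in $\ka_T$. The image of $\Gamma$ in the algebra of linear endomorphisms of the module corresponding to $M\oplus\bigoplus_{i\ne j}S_i$ is $k[\varepsilon]/(\varepsilon^2)\times k^{n-1}$. This is a commutative quotient of $\Gamma$ of dimension $n+1$, a contradiction.
\end{proof}

\subsection{}
It now suffices to control the classes of these simple objects. For part ii) of the next proposition compare Hara and Wemyss \cite{HW} and Asai \cite{As}. We include the argument.

\begin{prop}\label{prop:crit}
Let $\Phi=-\Phi\subset K(A)\setminus\{0\}$ be a finite set that contains the class of every simple object of every heart of finite length.

i) The algebra $A$ is silting-discrete.

ii) Let $E_1,\ldots,E_r$ be bricks with $\Ext^{\leq0}(E_i,E_j)=0$ for $i\ne j$. Then there is a heart of finite length in which all $E_i$ are simple. In particular, the $E_i$ are rigid and their classes are linearly independent elements of $\Phi$.

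iii) Every stability condition has at most $|\Phi|/2$ stable objects up to shift.
\end{prop}

\begin{proof}
i) By (\ref{eqn:dual}), the classes of the indecomposable summands of a silting object $U$ form the dual basis of a basis contained in $\Phi$. So there are only finitely many possibilities for $[U]$. By Proposition \ref{prop:AM} it remains to see that a silting object $U$ which is two-term with respect to a fixed $T$ is determined by $[U]$. This is well known (see \cite[Sect.\ 6]{DIJ}), and we recall why.

Consider an exact triangle
$$T'\xrightarrow{\ f\ }T''\xrightarrow{\ \pi\ }U$$
with $T',T''\in\add(T)$, and let $g\colon T'\to T''$ be any morphism. Since $\Ext^1(U,U)=0$, the morphism $\pi g$ factors through $f$. Since $\Ext^1(T'',T')=0$, it can then be written as $\pi hf$ with $h\in\End(T'')$. Thus $g=hf+fh'$ for some $h'\in\End(T')$. It follows that the orbit of $f$ under ${\rm Aut}(T')\times{\rm Aut}(T'')$ is open in $\Hom(T',T'')$.

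The $[T_i]$ are linearly independent. So, after adding identity morphisms, two such objects with the same class are cones of morphisms between the same $T'$ and $T''$. Their open orbits meet, and the objects are isomorphic.

\smallskip
ii) By i) and Proposition \ref{prop:PSZ}, every heart $\ka$ is of finite length. Hence each $M\in\ka$ defines a torsion pair $(\kt,\kf)$ in $\ka$. Here $\kt$ consists of the iterated extensions of quotients of $M$, and $\kf$ consists of the objects $F$ with $\Hom(M,F)=0$. Let $\ka(M)=\langle\kf[1],\kt\rangle$ be the tilted heart.

We first find a heart containing $E:=\bigoplus E_i$. Choose $\ka$ such that the smallest interval $[a,b]$ containing the degrees of the non-zero cohomology objects of $E$ is as short as possible. If $a<b$, then
$$\Hom(H^b(E),H^a(E))\simeq\Ext^{a-b}(E,E)=0.$$
So $H^b(E)$ is torsion and $H^a(E)$ is torsion free for the torsion pair defined by $H^b(E)$. The cohomology of $E$ with respect to $\ka(H^b(E))$ is then concentrated in $[a+1,b]$, which contradicts the choice of $\ka$. After a shift we may therefore assume $E\in\ka$.

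Now let $(\kt,\kf)$ be defined by $E$. We claim that a non-zero morphism $f\colon X\to E_i$ with $X\in\kt$ is surjective in $\ka$ and has its kernel in $\kt$. Choose a filtration $X_\bullet$ of $X$ in which each factor is a quotient of some $E_l$. Let $j$ be minimal with $f|_{X_j}\ne0$. The resulting composition
$$E_l\twoheadrightarrow X_j/X_{j-1}\longrightarrow E_i$$
is non-zero, so $l=i$ and both morphisms are isomorphisms. Thus $f$ is surjective and $\ker f$ is an extension of $X/X_j$ by $X_{j-1}$. This proves the claim.

Let $X\ne0$ be a subobject of $E_i$ in $\ka(E)$. The long exact cohomology sequence shows that $X\in\kt$ and that the kernel of $X\to E_i$ in $\ka$ lies in $\kf$. By the claim, $X\to E_i$ is an isomorphism. Hence $E_i$ is simple in $\ka(E)$. Rigidity follows from Lemma \ref{lem:rigid}.

\smallskip
iii) Stable objects are bricks, so their classes lie in $\Phi$. Let $E$ and $F$ be stable with $[E]=\pm[F]$. After shifting $F$, they have the same phase and hence the same class. If they were not isomorphic, stability would give $\Ext^{\leq0}(E,F)=0=\Ext^{\leq0}(F,E)$. By ii), their classes would then be linearly independent.
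\end{proof}

\section{The boundary of a complex}\label{sect:boundary}

\subsection{}
The algebra $\Lambda=\Lambda_n$ has the following standard presentation (see e.g.\ \cite{HP,IZ}). A module $E$ consists of vector spaces $E_1,\ldots,E_n$ and linear maps
$$a_i\colon E_i\to E_{i+1},\qquad b_i\colon E_{i+1}\to E_i\qquad(1\leq i<n)$$
subject to the relations
$$\rho_i:=b_ia_i-a_{i-1}b_{i-1}=0\qquad(1\leq i<n).$$
Here and below, terms involving an arrow of index $0$ or $n$ are omitted. No relation is imposed at the last vertex. We let
$$x:=-\rho_n=a_{n-1}b_{n-1},$$
so that $e_n\Lambda e_n=k[x]/(x^n)$.

For use in Section \ref{sect:dual} we allow a grading. For $s\in\{0,2\}$ let $\Lambda^s$ be the dg algebra $\Lambda$ with zero differential, $\deg a_i=0$, and $\deg b_i=s$. A finite-dimensional dg module over $\Lambda^0$ is just a bounded complex of finite-dimensional $\Lambda$-modules. Only this case is needed for Theorem \ref{thm:main}.

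\begin{definition}
The \emph{boundary} $\partial E$ of a dg module $E$ over $\Lambda^s$ is the complex $E_n$, viewed as a dg module over the polynomial ring $k[x]$ with $\deg x=s$.
\end{definition}

The groups $\Ext^i(\partial E,\partial F)$ are always computed over $k[x]$, not over $k[x]/(x^n)$. The next statement expresses a relative Calabi--Yau property, in the spirit of \cite{BD}. We verify it directly.

\begin{prop}\label{prop:seq}
Let $d:=2-s$. For finite-dimensional dg modules $E,F$ over $\Lambda^s$ there is a long exact sequence
\begin{multline}\label{eqn:seq}
\cdots\to\Ext^{d-i}(F,E)^*\to\Ext^i(E,F)\to\Ext^i(\partial E,\partial F)\\
\to\Ext^{d-1-i}(F,E)^*\to\Ext^{i+1}(E,F)\to\cdots.
\end{multline}
\end{prop}

\begin{proof}
The relations $\rho_1,\ldots,\rho_{n-1}$ are minimal and $\Lambda$ has global dimension two. So its minimal projective bimodule resolution has three terms, indexed by the vertices, the arrows, and the relations (see \cite{Ha}). Consider the complexes of vector spaces
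$$H_i:=\Hom_k(E_i,F_i),\qquad W:=\bigoplus_{i<n}\big(\Hom_k(E_i,F_{i+1})\oplus\Hom_k(E_{i+1},F_i)[s]\big).$$
Then $\RHom(E,F)$ is the total complex of
$$C(E,F)\colon\qquad\bigoplus_{i\leq n}H_i\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }\bigoplus_{i<n}H_i[s],$$
with the three terms in degrees $0,1,2$ and
\begin{align*}
\alpha(f)_i&=(a_if_i-f_{i+1}a_i,\ b_if_{i+1}-f_ib_i),\\
\beta(u,v)_i&=b_iu_i+v_ia_i-a_{i-1}v_{i-1}-u_{i-1}b_{i-1}.
\end{align*}
The formula for $\beta(u,v)_i$ also makes sense for $i=n$. For all $i\leq n$ one computes
\begin{equation}\label{eqn:square}
\beta(\alpha(f))_i=\rho_if_i-f_i\rho_i.
\end{equation}
Hence the same formulas define a second complex
$$C'(E,F)\colon\qquad\bigoplus_{i<n}H_i\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }\bigoplus_{i\leq n}H_i[s].$$

We claim that $C'(E,F)$ is dual to $C(F,E)$. Denote elements of $C(F,E)$ by primed letters, let $\tr$ be the supertrace, and set
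$$\omega\big((u,v),(u',v')\big):=\sum_{i<n}\big(\tr(u_iv_i')-\tr(v_iu_i')\big).$$
This is a perfect pairing between the middle terms. As all arrows have even degree, cyclic invariance of the trace gives
\begin{align*}
\omega\big(\alpha(f),(u',v')\big)&=\sum_i\tr\big(f_i\,\beta(u',v')_i\big),\\
\omega\big((u,v),\alpha(f')\big)&=-\sum_i\tr\big(\beta(u,v)_i\,f_i'\big).
\end{align*}
Thus the total complex of $C'(E,F)$ is $\RHom(F,E)^*[-d]$.

To compare the two complexes, we introduce a third one,
$$\widetilde C\colon\qquad\bigoplus_{i\leq n}H_i\longrightarrow W\oplus H_n[s]\longrightarrow\bigoplus_{i\leq n}H_i[s],$$
with the maps
$$f\mapsto(\alpha(f),\,xf_n-f_nx),\qquad(u,v,w)\mapsto\beta(u,v)+(0,\ldots,0,w).$$
Their composition is zero by (\ref{eqn:square}). The projection $\widetilde C\to C(E,F)$ has the acyclic kernel $H_n[s]\xrightarrow{\ \rm id\ }H_n[s]$, so $\widetilde C$ also computes $\RHom(E,F)$.

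On the other hand, $C'(E,F)$ is the subcomplex of $\widetilde C$ given by $f_n=0$ and $w=0$. The quotient is
$$H_n\longrightarrow H_n[s],\qquad f_n\mapsto xf_n-f_nx,$$
and it computes $\RHom_{k[x]}(\partial E,\partial F)$. The associated long exact sequence is (\ref{eqn:seq}).
\end{proof}

\subsection{}
Let $d_i(E)$ be the Euler characteristic of the complex $E_i$, and let $d_0(E):=0$. We record the class of $E$ by the vector $c(E)\in\ZZ^n$ with entries
$$c_i(E):=d_i(E)-d_{i-1}(E).$$
Since $s$ is even, taking the Euler characteristic of $C(E,E)$ gives
$$\chi(E,E)=d_n^2+2\sum_{i<n}d_i^2-2\sum_{i<n}d_id_{i+1}.$$
Therefore
\begin{equation}\label{eqn:euler}
\chi(E,E)=\sum_ic_i(E)^2\qquad\text{and}\qquad d_n(E)=\sum_ic_i(E).
\end{equation}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\ZZ^n$.

\begin{lem}\label{lem:key}
Let $E\in\Db(\Lambda)$ be a rigid brick. Then one of the following holds:

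i) $E$ is spherical and $c(E)=\varepsilon_i-\varepsilon_j$ for some $i\ne j$.

ii) $E$ is exceptional and $c(E)=\pm\varepsilon_i$ for some $i$.
\end{lem}

\begin{proof}
We use (\ref{eqn:seq}) with $d=2$ and $F=E$. It contains
$$k=\Hom(E,E)\to\Hom(\partial E,\partial E)\to\Ext^1(E,E)^*=0,$$
so $\dim\Hom(\partial E,\partial E)\leq1$. Since $k[x]$ is hereditary and $x$ acts nilpotently, $\partial E$ is a direct sum of shifts of modules $k[x]/(x^m)$. Hence $\partial E$ is zero or a shift of $k$.

If $\partial E\simeq0$, then (\ref{eqn:seq}) gives $\Ext^i(E,E)\simeq\Ext^{2-i}(E,E)^*$ for all $i$. So $E$ is spherical. By (\ref{eqn:euler}) we have $\sum c_i^2=2$ and $\sum c_i=0$, which is i).

If $\partial E$ is a shift of $k$, then $\Ext^*(\partial E,\partial E)=k\oplus k[-1]$. In this case (\ref{eqn:seq}) shows $\Ext^i(E,E)=0$ for $i\geq3$. It also gives the exact sequence
$$0\to\Ext^1(\partial E,\partial E)\to\Hom(E,E)^*\to\Ext^2(E,E)\to0.$$
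The first two spaces are one-dimensional, so $\Ext^2(E,E)=0$. Thus $E$ is exceptional and $\sum c_i^2=1$, which is ii).
\end{proof}

\begin{remark}
Let $Y$ be a smooth projective surface with a smooth anticanonical curve $D$. Serre duality and the triangle $F\otimes\omega_Y\to F\to F|_D$ give a sequence of the form (\ref{eqn:seq}) with $d=2$ and $\partial E=E|_D$. This is the situation that Lemma \ref{lem:key} imitates. The algebras $\Lambda_n$ do arise from chains of $(-2)$-curves on rational surfaces \cite{HP2}, but we do not use this.
\end{remark}

\section{Stability conditions on the Auslander algebra}\label{sect:main}

We now prove Theorem \ref{thm:main} and Corollary \ref{cor:wild}. The finiteness statements are deduced in Section \ref{subsect:fin}, the bound is shown to be attained in Section \ref{subsect:sharp}, and the corollary follows in Section \ref{subsect:cor}.

\subsection{}\label{subsect:fin}
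Identify $K(\Lambda)$ with $\ZZ^n$ by means of $c$, and let
$$\Phi:=\{\pm\varepsilon_i\}\cup\{\varepsilon_i-\varepsilon_j\mid i\ne j\}.$$
This set has $n(n+1)$ elements. By Lemmas \ref{lem:rigid} and \ref{lem:key}, it contains the class of every simple object of every heart of finite length. So Proposition \ref{prop:crit} applies.

Its first part, together with Proposition \ref{prop:PSZ}, gives Theorem \ref{thm:main}, i). Its second part with $r=1$ shows that every brick is rigid. By Lemma \ref{lem:key} every brick is then exceptional or spherical, which is ii). Its third part gives the bound in iii).

\subsection{}\label{subsect:sharp}
Choose real numbers $t_1,\ldots,t_n$ that are linearly independent over $\QQ$. Consider the stability condition with the standard heart and $Z(S_i)=t_i+\sqrt{-1}$. We construct a stable module $M_I$ for each of the $n(n+1)/2$ intervals $I\subset\{1,\ldots,n\}$.

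Put $k$ at the vertices in $I$ and zero elsewhere. An edge $\{l,l+1\}\subset I$ divides $I$ into two parts, and their central charges have different phases. Of the two arrows $a_l,b_l$, let the one pointing to the part of smaller phase act by $1$ and the other by $0$. Then all compositions $a_lb_l$ and $b_la_l$ vanish, so the relations hold.

Let $\theta(N):={\rm Im}\big(Z(N)/Z(M_I)\big)$. This function is additive and vanishes on $M_I$. It is negative on a non-zero module exactly when the phase of that module is smaller than the phase of $M_I$.

Let $0\ne N\subsetneq M_I$ be a submodule. Every non-zero arrow joining the support of $N$ to its complement in $I$ points into the support of $N$. Since $\theta(M_I)=0$, the number $\theta(N)$ is the sum, over these arrows, of the value of $\theta$ on the part of $I$ to which the arrow points. Each summand is negative. Hence $M_I$ is stable, and the proof of Theorem \ref{thm:main} is complete.\qed

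\subsection{}\label{subsect:cor}
The preprojective algebra of type $A_n$ is the quotient of $\Lambda_n$ by the ideal generated by $x$. It is wild for $n\geq6$, see \cite[Sect.\ 3]{GLS}. Hence so is $\Lambda_n$.

The local algebra $e_n\Lambda_ne_n=k[x]/(x^n)$ is derived wild for $n\geq3$, see \cite{BDF}. The functor $\Lambda_ne_n\otimes-$ embeds its perfect complexes fully faithfully into those of $\Lambda_n$. So $\Lambda_n$ is derived wild for $n\geq3$.

Let $\kp$ be the slicing of a stability condition. The heart $\kp(\phi-1,\phi]$ is of finite length, so $\kp(\phi)$ contains a stable object as soon as it is non-zero. Thus there are at most $n(n+1)/2$ phases modulo $\ZZ$.

Finally, suppose $(E,F)$ is an exceptional pair with $\Ext^{\leq0}(E,F)=0$ and $\dim\Ext^1(E,F)\geq2$. By Proposition \ref{prop:crit}, ii), $E$ and $F$ are simple objects of a common heart. Two linearly independent extension classes then give two bricks of length two in this heart. They have the same class and admit no non-zero morphism in either direction. This contradicts the same proposition and proves Corollary \ref{cor:wild}.\qed

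\begin{remark}\label{rem:two}
There is no such example with fewer than three simple modules. Let $A$ be basic and of finite global dimension with at most two simple modules. Assume that every stability condition has only finitely many stable objects up to shift.

The quiver of $A$ has no loops by Lemma \ref{lem:rigid}. It has no multiple arrows, since these give infinitely many stable modules of length two for a suitable central charge. So $A$ is semisimple, of type $A_2$, or a monomial quotient of the path algebra of a two-cycle with arrows $a,b$. In the last case $ab\in[A,A]$ by \cite{Le}, which forces $ab=0$ or $ba=0$. In all cases $A$ is gentle and hence not derived wild \cite{BM}.
\end{remark}

\section{The Koszul dual}\label{sect:dual}

\subsection{}
The bimodule resolution used in Proposition \ref{prop:seq} is linear, so $\Lambda_n$ is Koszul. Its Koszul dual $\Lambda_n^!$ is the algebra studied by Khovanov and Seidel \cite{KS}. It is finite-dimensional because $\Lambda_n$ has finite global dimension, and it has finite global dimension because $\Lambda_n$ is finite-dimensional. For $k=\CC$ its modules are the perverse sheaves on $\PP^{n-1}$ with respect to the Schubert stratification.

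Let $L_1,\ldots,L_n$ be the simple $\Lambda_n^!$-modules. By Koszul duality, the derived endomorphism algebra of $\bigoplus L_i$ is formal, and its cohomology is $\Lambda_n\simeq\Lambda_n^{\rm op}$ graded by path length (see \cite{BGS,Ke1}). Shifting the $L_i$ suitably changes the degrees of $a_i$ and $b_i$ to $0$ and $2$. Any signs that this introduces in the relations are removed by rescaling arrows.

Thus $\Db(\Lambda_n^!)$ is equivalent to the category of perfect dg modules over $\Lambda^s$ for $s=2$. Every object is an iterated extension of shifts of the $L_i$, so it is represented by a finite-dimensional dg module. Its class is determined by the numbers $d_i(E)=\pm\chi(L_i,E)$, and hence by $c(E)$.

\subsection{}
Bonfert and Cipriani \cite{BC} show that the indecomposable modules over $\Lambda_n^!$ have the self-extensions of the cohomology of a projective space. They also describe the Serre functor as an inverse $\PP$-twist, which is closely related to (\ref{eqn:seq}) for $d=0$. That sequence controls all bricks in the derived category.

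\begin{cor}\label{cor:dual}
Let $E\in\Db(\Lambda_n^!)$ be a brick. Then for some $1\leq m\leq n$ one has
$$\Ext^*(E,E)\simeq k\oplus k[-2]\oplus\cdots\oplus k[2-2m].$$
The algebra $\Lambda_n^!$ is silting-discrete, the space $\Stab(\Db(\Lambda_n^!))$ is contractible, and every stability condition has at most $2^n-1$ stable objects up to shift.
\end{cor}

\begin{proof}
Apply (\ref{eqn:seq}) with $d=0$ and $F=E$. As $E$ has no negative self-extensions, the map
$$\Ext^i(E,E)\longrightarrow\Ext^i(\partial E,\partial E)$$
is surjective for $i=0$ and bijective for $i>0$. In particular, $\partial E$ is zero or indecomposable.

If $\partial E\simeq0$, then $E$ is exceptional. Then (\ref{eqn:euler}) gives $\sum c_i^2=1$ and $\sum c_i=0$, which is impossible.

Every dg module over the graded hereditary ring $k[x]$ is isomorphic in the derived category to its cohomology. So $\partial E$ is a shift of $M=k[x]/(x^m)$ for some $1\leq m\leq n$. Since $\deg x=2$,
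$$\RHom_{k[x]}(M,M)\simeq M\oplus M[2m-1],$$
and the second summand is concentrated in negative degrees. This proves the formula for $\Ext^*(E,E)$.

Now (\ref{eqn:euler}) reads $\sum c_i^2=m=|\sum c_i|$. So $\pm c(E)$ is a non-zero vector with entries in $\{0,1\}$. These vectors and their negatives form a set $\Phi$ with $2(2^n-1)$ elements. The remaining assertions follow from Propositions \ref{prop:crit} and \ref{prop:PSZ}.
\end{proof}

\end{document}
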